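\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}{Definition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[The full range of Beurling densities]
{The full range of Beurling densities in spectral eigen-subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{q,D}$ be any spectral self-similar measure with integer base $q$
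and $m$ integer digits, $2\le m<q$, and put $r_0=\log m/\log q$.
No Hadamard triple is assumed. We determine all pairs (Beurling dimension,
upper Beurling density) of spectra of $\mu_{q,D}$. In a dimension
$0<s<r_0$ the densities fill $[0,+\infty]$. In the critical dimension
$r_0$ they fill a compact interval $[0,\zeta^*]$ with $\zeta^*>0$; in
particular, a densest spectrum exists. Every possible pair is realized by
continuum many spectra. The same holds for the common spectra of any finite
union of points and arithmetic progressions of multipliers that has one,
and there is a version for arbitrary gauge functions. For consecutive digits
we compute $\zeta^*$, proving a conjecture of Wu and Wu. The proof moves and
exchanges residue classes of an arbitrary spectrum, and finds the maximum by
dynamic programming on the finitely many types of such classes.
\end{abstract}
\maketitle

\section{Introduction}
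A Borel probability measure $\mu$ on $\R$ is \emph{spectral} if
$L^2(\mu)$ has an orthonormal basis
$E(\Lambda)=\{e_\lambda(x)=e^{2\pi i\lambda x}:\lambda\in\Lambda\}$,
and $\Lambda$ is then a \emph{spectrum}. The notion grew out of Fuglede's
problem on spectral sets and tilings \cite{Fug}. The spectra of a set of
positive measure all have the same density, by Landau's theorem \cite{Lan}.
Singular spectral measures, first found by Jorgensen and Pedersen \cite{JP},
behave differently: one measure can have spectra of very different sizes.
This paper determines which sizes occur.

Fix an integer $q$ and a set $D\subset\Z$ with $2\le m:=\#D<q$. Let
$\mu=\mu_{q,D}$ be the probability measure with
\[
 \mu(B)=\frac1m\sum_{d\in D}\mu(qB-d)\quad(B\subset\R\text{ Borel}),
 \qquad\text{and put}\quad r_0=\frac{\log m}{\log q}.
\]
If $L\subset\Z$, $\#L=m$, and the matrix
$m^{-1/2}(e^{2\pi id\ell/q})_{d\in D,\ell\in L}$ is unitary, then
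$(q,D,L)$ is called a \emph{Hadamard triple}. This condition implies that
$\mu$ is spectral \cite{LW,DHL}, but it is not necessary; see the
product-form triples of \cite{AL2}.

For $\Lambda\subset\R$ and $s>0$ write
\[
 M_\Lambda(h)=\sup_{x\in\R}\#\bigl(\Lambda\cap(x-h,x+h)\bigr),\qquad
 D_s^+(\Lambda)=\limsup_{h\to\infty}\frac{M_\Lambda(h)}{h^s},
\]
and $\dim_{\mathrm{Be}}\Lambda=\inf\{s>0:D_s^+(\Lambda)=0\}$.
For a set of multipliers $1\in\A\subset\R$, the \emph{spectral
eigen-subspace} and its level sets are
\begin{align*}
 V(\mu,\A)&=\{\Lambda:t\Lambda\text{ is a spectrum of $\mu$ for all }t\in\A\},\\
 V^{(s)}_\zeta(\mu,\A)&=\{\Lambda\in V(\mu,\A):
       \dim_{\mathrm{Be}}\Lambda=s,\ D_s^+(\Lambda)=\zeta\}.
\end{align*}
A Hadamard triple comes with the multiplier set
$\mathcal T=\{t\in\Z:(q,D,tL)\text{ is a Hadamard triple}\}$.

The upper bound $r_0$ for the Beurling dimension of spectra goes back to
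\cite{DHSW,HKTW}, and spectra of dimension zero were built in
\cite{DaHL,AL1}. Every dimension in $[0,r_0]$ occurs for Hadamard triples,
by a result of Lu recalled in \cite{Lu}, and for product-form triples, by
Yang and Wang \cite{YW}. For densities, Liu and Yan \cite{LY} proved the
following theorem with $\{1\}$ in place of $\mathcal T$, and Lu proved it as
stated.

\begin{thmA}[\cite{Lu}]
Let $(q,D,L)$ be a Hadamard triple with $2\le m<q$. If $0<s<r_0$ and
$\zeta\in[0,+\infty]$, then $V^{(s)}_\zeta(\mu,\mathcal T)$ contains continuum
many subsets of $\Z_{\ge0}$ with minimum zero.
\end{thmA}

These results need a triple, and they omit the critical dimension $r_0$,
where the density is bounded. Dai, Fu and He \cite[Conjecture 5.3]{DFH}, as
quoted in \cite{LY}, conjectured that the densities of the spectra of a given
dimension form a bounded interval, each point of which is taken by continuum
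many spectra containing zero. By Theorem A the interval can be unbounded
below $r_0$. For consecutive digits, Wu and Wu \cite{WW} found the largest
critical density of a \emph{regular} maximal orthogonal set. They conjectured
that their bound holds for all orthogonal sets, and asked whether every smaller
value is the density of a spectrum \cite[Question 3.2]{WW}.

\begin{question}\label{qu}
For an arbitrary spectral measure $\mu_{q,D}$, which of the sets
$V^{(s)}_\zeta(\mu,\A)$ are nonempty?
\end{question}

Call $\A$ \emph{arithmetic} if it is a finite union of sets $a+b\Z$ with
$a,b\in\R$, where $b=0$ is allowed. Finite sets are arithmetic. So are
$\mathcal T$ and the multiplier set of \cite{YW}, being unions of residue
classes modulo $q$.

\begin{thm}\label{main}
Let $2\le m<q$ and $V(\mu,\A)\ne\varnothing$. Suppose that $\A$ is
arithmetic or that $q$ is a prime power. There is
$\zeta^*=\zeta^*(\mu,\A)\in(0,\infty)$ such that, for $s>0$ and
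$\zeta\in[0,+\infty]$,
\[
 V^{(s)}_\zeta(\mu,\A)\ne\varnothing
 \quad\Longleftrightarrow\quad
 s<r_0,\quad\text{or}\quad s=r_0\text{ and }\zeta\le\zeta^*.
\]
Each of these nonempty sets has cardinality $2^{\aleph_0}$ and contains
continuum many spectra with minimum zero. Continuum many members of
$V(\mu,\A)$ have dimension zero.
\end{thm}

For $\A=\{1\}$ the only hypothesis is that $\mu$ is spectral. Thus, for all
these measures, the conjecture of Dai, Fu and He is true in dimension $r_0$,
and only its boundedness assertion fails for $0<s<r_0$. The condition $m<q$
is needed, as Lebesgue measure on $[0,1]$ shows.

Powers of $h$ play no special role. A \emph{gauge} is a nondecreasing
unbounded function $g:(0,\infty)\to[1,\infty)$. Put
\[
 D_g^+(\Lambda)=\limsup_{h\to\infty}\frac{M_\Lambda(h)}{g(h)},\qquad
 \theta_g=\limsup_{h\to\infty}\frac{h^{r_0}}{g(h)}\in[0,+\infty].
\]

\begin{thm}\label{gauge}
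Under the hypotheses of Theorem \ref{main} there are constants $a_0,A>0$ such
that, for every gauge $g$,
\[
 \{D_g^+(\Lambda):\Lambda\in V(\mu,\A)\}=[0,\zeta_g],
 \qquad\text{where }a_0\theta_g\le\zeta_g\le A\theta_g.
\]
Each value is taken by continuum many spectra with minimum zero.
\end{thm}

The last theorem settles the conjecture and the question of Wu and Wu. They
use the digits $\frac qm\{0,\dots,m-1\}$, which changes the constant in (ii)
to $(2(q-1)/(m-1))^{r_0}$.

\begin{thm}\label{explicit}
Let $(q,D,L)$ be a Hadamard triple with $2\le m<q$, and put
$\zeta_L=(2(q-1)/\operatorname{diam}L)^{r_0}$.
\begin{enumerate}[(i)]
\item $\zeta^*(\mu,\mathcal T)\ge\zeta_L$. For $0\le\zeta\le\zeta_L$, continuum
many members of $V^{(r_0)}_\zeta(\mu,\mathcal T)$ lie in $\Z_{\ge0}$.
\item If $m\mid q$, $D=\{0,\dots,m-1\}$ and $L=\frac qmD$, then every
orthogonal set $\Lambda$ of $\mu$ satisfies
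\[
 D_{r_0}^+(\Lambda)\le\zeta_L=\Bigl(\frac{2m(q-1)}{q(m-1)}\Bigr)^{r_0}.
\]
Hence the conclusion of Theorem \ref{main} holds with $\zeta^*=\zeta_L$
whenever $1\in\A\subset\mathcal T$.
\end{enumerate}
\end{thm}

For example, the spectra of the quarter Cantor measure $\mu_{4,\{0,2\}}$ of
dimension $1/2$ have exactly the densities in $[0,\sqrt6]$.

To find the whole range we must work with arbitrary spectra, which need not be
given by digit expansions. We show that any spectrum splits, at each scale
$q^n$, into \emph{cells} that can be translated independently. This lets us
build a spectrum from dense patches and isolated points. Cells have finitely
many types, and cells of equal type can be exchanged. Maximizing the density
then becomes a finite Markov decision problem, which is why the supremum is
attained.

Several ingredients are borrowed. Splitting spectra into residue classes is
familiar from \cite{DHS,DaHL,AW}; see also \cite{AFJ} on the structure of
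spectra. Lower bounds like Lemma \ref{equi} are used in \cite{DHL,AFL}.
Sending frequencies far away to obtain sparse spectra is the idea of
\cite{DaHL,AL1}. The recurrent enumeration of multipliers and the binary
branching follow \cite{Lu}.

Section \ref{s2} contains the Fourier and arithmetic tools. Section \ref{s3}
introduces cells and proves an extension theorem. Section \ref{s4} finds the
maximal density and proves the three theorems.

\section{Preliminaries}\label{s2}
From now on the hypotheses of Theorem \ref{main} are in force, and
$V=V(\mu,\A)$. Translating $D$ does not change the spectra, so we assume
$\min D=0$. Let $d_1,d_2,\dots$ be independent and uniform on $D$, and put
\[
 X=\sum_{j\ge1}d_jq^{-j}=X_n+q^{-n}X^{(n)},\qquad X_n=\sum_{j\le n}d_jq^{-j}.
\]
Then $X$ and $X^{(n)}$ have law $\mu$. Let $\mu_n$ be the law of $X_n$. With
$\widehat\mu(\xi)=\int e^{-2\pi i\xi x}d\mu(x)$ and
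$m_D(\xi)=m^{-1}\sum_{d\in D}e^{-2\pi id\xi}$, we have
\[
 \widehat\mu(\xi)=\widehat{\mu_n}(\xi)\,\widehat\mu(q^{-n}\xi),\qquad
 \widehat{\mu_n}(\xi)=\prod_{j=1}^nm_D(q^{-j}\xi).
\]
The zero set $Z$ of $m_D$ is a finite union of cosets of $\Z$, and the zero set
of $\widehat\mu$ is $\bigcup_{j\ge1}q^jZ$. It contains every nonzero difference
of a spectrum. Fix a common denominator $K\ge1$ of the rational points of $Z$,
and put
\[
 G_n=q^nK^{-1}\Z .
\]
Rational differences of spectra lie in $G_0$.

The first lemma says that spectrality excludes overlaps. Results of this kind
are due to Dutkay and Lai \cite{DL} and to Deng and Chen \cite{DC}. We include
a proof.

\begin{lem}\label{overlap}
Each $d_j$ is almost surely a function of $X$.
\end{lem}
\begin{proof}
For $w\in D^n$ let $f_w$ be the indicator of the event
$\{d_1\cdots d_n=w,\ X^{(n)}<1\}$. If $\Lambda$ is a spectrum, then
\[
 \|\mathbb E(f_w\mid X)\|^2=\sum_{\lambda\in\Lambda}
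 \bigl|\mathbb E\,f_w\overline{e_\lambda(X)}\bigr|^2 .
\]
Neither the right side nor $\|f_w\|$ depends on $w\in D^n$. For $w=0^n$, the
function $f_w$ is the indicator of $\{X<q^{-n}\}$, so
$\|\mathbb E(f_w\mid X)\|=\|f_w\|$. This equality therefore holds for all $w$,
and every $f_w$ is a function of $X$. Almost surely $X^{(n)}<1$ for infinitely
many $n$. Hence the indicator of $\{d_j=d\}$ is almost surely the supremum of
the $f_w$ with $|w|\ge j$ and $w_j=d$.
\end{proof}

Consequently $\mu_n$ has $m^n$ atoms, and $L^2(\mu)=\HH_n\otimes\HH_n'$. Here
$\HH_n=L^2(\mu_n)$ consists of the functions of $d_1,\dots,d_n$, and $\HH_n'$
consists of the $L^2$ functions of the other digits. For $C\subset\R$, let $[C]$
be the closed span of $E(C)$ in $L^2(\mu)$, and let $W_n(C)$ be the span of
$E(C)$ in $L^2(\mu_n)$. Since $e_\lambda(X)=e_\lambda(X_n)e_\lambda(q^{-n}X^{(n)})$,
\[
 [C]\subset W_n(C)\otimes\HH_n'.
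\]
The dimension of $W_n(C)$ is unchanged when $C$ is translated. It is at most
the number of cosets of $q^n\Z$ that meet $C$.

\begin{lem}\label{split}
Let $\Lambda$ be a spectrum. Then $W_n(\Lambda)=\HH_n$, so $\Lambda$ meets at
least $m^n$ cosets of $q^n\Z$. If $\Lambda$ is partitioned into nonempty sets
$C_i$ and the sum of the spaces $W_n(C_i)$ is direct, then these spaces are
mutually orthogonal and $[C_i]=W_n(C_i)\otimes\HH_n'$.
\end{lem}
\begin{proof}
The first assertion follows from $[\Lambda]=L^2(\mu)$. In the second, there are
finitely many $C_i$. The space $L^2(\mu)$ is the orthogonal sum of the $[C_i]$,
and also the direct sum of the spaces $W_n(C_i)\otimes\HH_n'\supset[C_i]$. So
each inclusion is an equality.
\end{proof}

\begin{lem}\label{irr}
There is $j_0$ such that every irrational difference of every spectrum lies in
$\bigcup_{1\le j\le j_0}q^jZ$. In particular, all differences of spectra lie in
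a fixed finite union of cosets of $\Z$.
\end{lem}
\begin{proof}
Let $Z$ consist of $z$ cosets of $\Z$. On the $\mathbb Q$-span of $Z\cup\{1\}$
choose a $\mathbb Q$-linear functional $\chi$ that vanishes on $\mathbb Q$ and
takes nonzero integer values at the irrational points of $Z$. Choose an integer
$b\ge1$ with $2|\chi|\le q^b$ on $Z$. An irrational $\delta\in q^jZ$ is said to
have level $j$. For such $\delta$ we have $q^j\mid\chi(\delta)$ and
$q^j\le|\chi(\delta)|\le q^{j+b}/2$.

Let $\lambda,\lambda'$ belong to a spectrum $\Lambda$, with $\lambda-\lambda'$
irrational of level $j>b$. For each $x\in\Lambda$, one of $x-\lambda$ and
$x-\lambda'$ has $|\chi|\ge q^j/2$, and so is irrational of level at least
$j-b$. Hence $q^{j-b}$ divides $\chi$ on $\Lambda-\Lambda$. The same reasoning
applies to any other irrational difference of level $j'>b$. It gives
$q^{j'-b}\le|\chi(\lambda-\lambda')|$, so $j'\le j+2b$. Thus
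\[
 \Lambda\subset\{\lambda,\lambda'\}+\bigcup_{i=j-b}^{j+2b}q^iZ .
\]
This set meets at most $2(3b+1)z$ cosets of $q^{j-b}\Z$. By Lemma \ref{split},
$m^{j-b}\le2(3b+1)z$, which bounds $j$.
\end{proof}

The next lemma is the only place where the hypothesis on $\A$ or $q$ is used.
We write $v_p$ for the $p$-adic valuation.

\begin{lem}\label{unif}
There is an integer $N\ge1$ with $N\A\subset\Z$. For any such $N$ there is an
integer $c\ge1$ such that
\begin{equation}\label{U}
 \widehat{\mu_{n+c}}(t\delta)=0\qquad
 \bigl(\Lambda\in V,\ t\in\A,\ n\ge0,\ \delta\in(\Lambda-\Lambda)\setminus G_n\bigr).
\end{equation}
\end{lem}
\begin{proof}
\step{Step 1: rationality.}
Let $\Lambda\in V$ and $t\in\A$. The infinite sets $\Lambda$ and $t\Lambda$ each
meet finitely many cosets of $\Z$. So some nonzero difference $\delta$ has
$\delta,t\delta\in\Z$, and $t$ is rational. Fix one nonzero integer difference
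$\delta_0$. Then $t\delta_0\in G_0$ for all $t\in\A$, so $N=K|\delta_0|$ will do.

If some member of $V$ has an irrational difference $\delta$, then the numbers
$t\delta$, $t\in\A$, are distinct modulo $\Z$. In that case $\A$ is finite by
Lemma \ref{irr}.

\step{Step 2: multipliers with bounded valuations.}
For irrational $\delta$, \eqref{U} holds once $c\ge j_0$. If $\delta\notin G_n$
is rational, there is a prime $p\mid q$ with
\begin{equation}\label{prime}
 0\le v_p(K\delta)<nv_p(q).
\end{equation}
If $t\delta\in q^jZ$, then $(Nt)(K\delta)\in Nq^j\Z$. Hence, for every $t\in\A$
and every $p\mid q$ satisfying \eqref{prime},
\begin{equation}\label{lev}
 j\le n+v_p(Nt),\qquad\text{and so}\qquad
 \widehat{\mu_{n+v_p(Nt)}}(t\delta)=0 .
\end{equation}
This proves \eqref{U} for any finite set of multipliers.

Suppose that $\A$ is infinite and $q$ is a power of $p$. Each $\Lambda\in V$ lies
in a coset of $G_0$. If $q^k\mid Nt$, then $t\Lambda$ meets at most $NK$ cosets
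of $q^k\Z$, so $m^k\le NK$. Thus $v_p(Nt)$ is bounded, and \eqref{lev} suffices
again.

\step{Step 3: progressions.}
It remains to treat $t\in N^{-1}(a+b\Z)\subset\A$, with integers $a$ and $b\ge1$.
All differences are rational by Step 1. Let $\delta\in(\Lambda-\Lambda)\setminus G_n$,
take $p$ as in \eqref{prime}, and let $t\delta\in q^jZ$. Put $\beta=v_p(b)$ and
$\ell=n+\beta$. If $j\le\ell+v_p(K)$, we are done. Otherwise $v_p(Nt)>\beta$ by
\eqref{lev}, and
\begin{equation}\label{deep}
 v_p(Nt\cdot K\delta)\ge v_p(Nq^j)\ge v_p(NKq^\ell).
\end{equation}
Write $bNKq^\ell=p^eQ$ with $p\nmid Q$, and note that $e>\beta$. Choose integers
$a',a''$ with
\[
 a'\equiv a''\equiv Nt\pmod Q,\qquad a'\equiv p^\beta,\quad a''\equiv0\pmod{p^e}.
\]
Both are congruent to $Nt$ modulo $b$. So $t'=a'/N$ and $t''=a''/N$ lie in $\A$,
and $v_p(a')=\beta$.

Partition $\Lambda$ into classes by the relation $v_p(K(x-y))\ge nv_p(q)$. Pick
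a point $x_C$ in each class $C$, and set $\psi(x)=t'x_C+t''(x-x_C)$ for $x\in C$.
Let $x\in C$ and $y\in C'\ne C$. Consider the integers
\[
 u=NK(\psi(x)-\psi(y)),\qquad u'=NKt'(x-y).
\]
They are congruent modulo $Q$. Modulo $p^e$ we have $u\equiv a'K(x_C-x_{C'})$,
and this integer has the same $p$-adic valuation as $u'$. So $u$ and $u'$ have
the same greatest common divisor with $NKq^\ell$. The roots of unity
$e^{-2\pi iu/(NKq^\ell)}$ and $e^{-2\pi iu'/(NKq^\ell)}$ are therefore Galois
conjugate.

Now $\widehat{\mu_\ell}(\xi)$ is a polynomial in $e^{-2\pi i\xi/q^\ell}$ with
rational coefficients, and $\widehat{\mu_\ell}(t'(x-y))=0$ by \eqref{lev}. Hence
$\widehat{\mu_\ell}(\psi(x)-\psi(y))=0$, and the spaces $W_\ell(\psi(C))$ are
mutually orthogonal. As $\psi(C)$ is a translate of $t''C$, we get
\[
 \sum_C\dim W_\ell(t''C)\le m^\ell .
\]
The spaces $W_\ell(t''C)$ span $\HH_\ell$, so their sum is direct. By Lemma
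\ref{split} they are orthogonal. The difference $\delta$ joins two distinct
classes, so $\widehat{\mu_\ell}(t''\delta)=0$. Finally, \eqref{deep} and the
choice of $a''$ give $t\delta-t''\delta\in q^\ell\Z$. Therefore
$\widehat{\mu_\ell}(t\delta)=0$.
\end{proof}

The following two lemmas will give completeness.

\begin{lem}\label{equi}
For every integer $a\ne0$ and every $\beta>0$ there is $\kappa>0$ with the
following property. If the projection of the function $1$ onto $[x+a\Z]$ has
squared norm at least $\beta$, then $|\widehat\mu(x+ak)|^2\ge\kappa$ for
arbitrarily large positive integers $k$.
\end{lem}
\begin{proof}
The norm in question is that of the projection of $e_{-x}$ onto $[a\Z]$. It is
continuous and periodic in $x$, so the admissible $x$ form a compact set modulo
$a$. On this set the lower semicontinuous periodic function
$\sup_k|\widehat\mu(x+ak)|$ is positive, hence bounded below by a positive
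constant.

Since $m<q$, the law of $aX$ modulo $1$ is singular. So $\widehat\mu(ab)\ne0$ for
some integer $b\ge1$. It remains to note that, for $y=x+ak$ and $r\to\infty$,
\[
 \widehat\mu(y+abq^r)=\widehat{\mu_r}(y)\,\widehat\mu(q^{-r}y+ab)
 \longrightarrow\widehat\mu(y)\,\widehat\mu(ab).\qedhere
\]
\end{proof}

\begin{lem}\label{tail}
For each integer $Q\ge1$, the decreasing spaces $[q^nQ^{-1}\Z]$ intersect in the
constant functions.
\end{lem}
\begin{proof}
Cut the digit sequence into blocks whose length is an eventual period of $q^j$
modulo $Q$. A given finite permutation of the blocks changes $q^nX$ by a multiple
of $Q$ when $n$ is large. It therefore fixes every function in the intersection.
The Hewitt--Savage zero--one law finishes the proof.
\end{proof}

We quote one result from nonlinear Perron--Frobenius theory.

\begin{thm}[{\cite{Nus}; see \cite[Chapter 4]{LN}}]\label{nonexp}
Let $\mathcal K\subset\R^d$ be compact, and let $T:\mathcal K\to\mathcal K$ be
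nonexpansive for the supremum norm. There is an integer $\nu\ge1$ such that
$T^{\nu k}v$ converges as $k\to\infty$ for every $v\in\mathcal K$.
\end{thm}

\section{Cells and spectral extension}\label{s3}
Fix $N$ and $c$ as in Lemma \ref{unif}, and put $P=Nq^c$. The sets
$\{q^j:0\le j<n\}$ and $D+qD+\dots+q^{n-1}D$ increase with $n$. Fix $n_0\ge1$
such that their images modulo $PK$ are constant for $n\ge n_0$.

\begin{de}
An \emph{$n$-cell} of $\Lambda\in V$ is a nonempty intersection of $\Lambda$ with
a coset of $G_n$. An \emph{$n$-move} translates each $n$-cell by its own element
of $Pq^n\Z$. For $C\subset\R$ we put $R_n(C)=C+Pq^n\Z$.
\end{de}

An $n$-move preserves $R_k(\Lambda)$ for $k\le n$, and it takes $k$-cells to
$k$-cells by translations for $k\ge n$. Put $a_0=K^{-1}(Pq)^{-r_0}$ and
$A=Km^{c+1}(2K)^{r_0}$.

\begin{lem}\label{cell}
Let $C$ be an $n$-cell of $\Lambda\in V$.
\begin{enumerate}[(i)]
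\item For $t\in\A$ and $\ell\ge n+c$ we have
$[tC]=W_\ell(tC)\otimes\HH'_\ell=[tR_n(C)]$. Every $n$-move of $\Lambda$ lies in
$V$.
\item The \emph{weight} $w(C)=m^{-\ell}\dim W_\ell(C)$ does not depend on
$\ell\ge n+c$. It is additive under subdivision into cells, the weights of the
$n$-cells add up to $1$, and $m^{-n-c}\le w(C)\le Km^{-n}$.
\item $M_C(h)\le\max\{1,Am^{-n}h^{r_0}\}$ for $h>0$, and
$M_\Lambda(h)\le Ah^{r_0}$ for $h\ge1$.
\item If $Pq^n\le h<Pq^{n+1}$, some $n$-move $\Lambda'$ of $\Lambda$ has
$M_{\Lambda'}(h)\ge a_0h^{r_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{U}, the spaces $W_\ell(tC)$ of distinct $n$-cells are orthogonal,
so Lemma \ref{split} gives the first equality. Since
$tPq^n\in q^{n+c}\Z$, we have $W_{n+c}(tR_n(C))=W_{n+c}(tC)$, which gives the
second. For $u\in Pq^n\Z$ it follows that $E(t(C+u))$ is an orthonormal basis of
$e_{tu}[tR_n(C)]=[tC]$. So moves preserve $V$.

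(ii) Everything but the upper bound follows from (i) with $t=1$. The cell $C$
meets at most $K$ cosets of $q^n\Z$, so
$\dim W_{n+c}(C)\le m^c\dim W_n(C)\le Km^c$.

(iii) Let $k\ge0$ be least with $q^k\ge2Kh$. An open interval of radius $h$
contains at most one point of each $k$-cell. If $k\le n$, this gives
$M_C(h)\le1$. If $k>n$, then $m^k\le m(2Kh)^{r_0}$, and by (ii) the cell $C$
contains at most $Km^{k+c-n}$ cells of level $k$. For $\Lambda$, use the fact
that it has at most $m^{k+c}$ such cells.

(iv) There are at least $m^n/K$ cells of level $n$. Move each of them so that it
meets $[0,Pq^n)$.
\end{proof}

The next lemma captures a fixed proportion of the missing energy of a function.
It uses only one point from each cell, and that point may be as far away as we
like.

\begin{lem}\label{complete}
For $t\in\A$ there is $\kappa_t\in(0,1)$ with the following property. Let
$f\in\bigcup_k\HH_k$, let $F$ be a finite subset of a member of $V$, and write
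\[
 \Delta(F)=\|f\|^2-\sum_{\lambda\in F}|\langle f,e_{t\lambda}\rangle|^2 .
\]
For all large $n$ and all $\Lambda\in V$ containing $F$, each $n$-cell $C$
disjoint from $F$ admits arbitrarily large $\lambda_C\in R_n(C)$ such that, for
any such choices,
\[
 \Delta\bigl(F\cup\{\lambda_C\}_C\bigr)\le(1-\kappa_t)\Delta(F).
\]
\end{lem}
\begin{proof}
Let $\Pi_C$ be the projection onto $[tC]$. If $\lambda\in F\cap C$, then
$tC\subset t\lambda+q^n(NK)^{-1}\Z$. So $\|\Pi_Cf\|$ is at most the norm of the
projection of $f\overline{e_{t\lambda}}$ onto $[q^n(NK)^{-1}\Z]$. By Lemma
\ref{tail}, this norm tends to $|\langle f,e_{t\lambda}\rangle|$. Hence, for large
$n$ and uniformly in $\Lambda$,
\begin{equation}\label{half}
 \sum_{C\cap F=\varnothing}\|\Pi_Cf\|^2\ge\tfrac12\Delta(F).
\end{equation}
Put $\ell=n+c$. We may assume $f\in\HH_\ell$.

Fix a cell $C$ with $\Pi_Cf\ne0$. It meets at most $PK$ cosets of $Pq^n\Z$. So
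its intersection $C'$ with some coset $\lambda_0+Pq^n\Z$, $\lambda_0\in C$,
satisfies
\[
 \sum_{\lambda\in C'}|\langle f,e_{t\lambda}\rangle|^2\ge\|\Pi_Cf\|^2/(PK).
\]
Put $x=tq^{-\ell}\lambda_0$ and
$\alpha=|\langle f,e_{t\lambda_0}(X_\ell)\rangle|$. For $\lambda=\lambda_0+Pq^nk$
we have
\[
 |\langle f,e_{t\lambda}\rangle|=\alpha\,|\widehat\mu(x+Ntk)|.
\]
By Lemma \ref{cell}(i), $e_{t\lambda_0}(X_\ell)$ is a unit vector in $[tC]$, so
$\alpha\le\|\Pi_Cf\|$. The frequencies $x+Ntk$ coming from $C'$ are orthogonal
for $\mu$, because $\widehat{\mu_\ell}=1$ on $q^\ell\Z$. Let $\beta\le1$ be the
squared norm of the projection of $1$ onto $[x+Nt\Z]$. Bessel's inequality gives
$\alpha^2\beta\ge\|\Pi_Cf\|^2/(PK)$. Therefore
\[
 \beta\ge1/(PK),\qquad \alpha^2\ge\|\Pi_Cf\|^2/(PK).
\]
Lemma \ref{equi} now gives arbitrarily large $\lambda_C\in R_n(C)$ with
$|\langle f,e_{t\lambda_C}\rangle|^2\ge\kappa\|\Pi_Cf\|^2/(PK)$, where $\kappa$
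does not depend on $f$, $F$, $n$, $\Lambda$ or $C$. If $\Pi_Cf=0$, any point of
$R_n(C)$ satisfies this. By \eqref{half}, we can take $\kappa_t=\kappa/(2PK)$.
\end{proof}

A dense patch can be spread out at small scales at almost no cost.

\begin{lem}\label{spread}
Let $F\subset\R$ be finite, $H\ge1$ and $\varepsilon>0$. For every large $n$
there is $h_0$ with the following property. If $\Lambda\in V$,
$F\subset R_n(\Lambda)$ and $h\ge h_0$, then there are an $n$-move
$\Lambda'\supset F$ of $\Lambda$ and a set $B\subset\Lambda'\setminus(F+G_n)$ such
that $B$ lies in an open interval of radius $h$, has gaps at least $2H$, and
satisfies
\[
 \#B\ge M_\Lambda(h)-\varepsilon h^{r_0}.
\]
\end{lem}
\begin{proof}
Take $n$ so large that the points of $F$ are distinct modulo $G_n$,
$q^n\ge4KH$, and $Am^{-n}\#F\le\varepsilon/3$. Start with the $M_\Lambda(h)$
points of $\Lambda$ in a suitable interval $I$ of radius $h$. Discard those in
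$F+G_n$. For large $h$ there are at most $\varepsilon h^{r_0}/3$ of them, by
Lemma \ref{cell}(iii). Move the cells lying in $F+G_n$ so that they contain $F$.

Translate every other cell $C$ by $Pq^nk_C$, where the $k_C$ are independent and
uniform on $\{0,\dots,J-1\}$. Fix a remaining point $\lambda\in C$, and condition
on the shifts of the other cells. Their union is part of a member of $V$. So at
most $A(Pq^nJ)^{r_0}$ of their points are at distance less than $2H$ from one of
the $J$ possible images of $\lambda$. Each of them is that close to only one
image. Thus $\lambda$ lands at distance less than $2H$ from another cell with
probability at most $A(Pq^n)^{r_0}J^{r_0-1}$.

Since $r_0<1$, we can fix $J$ so that this is at most $\varepsilon/(3A)$. For
some choice of shifts, at most $\varepsilon h^{r_0}/3$ points collide in this way,
and we discard them. We also discard the points that have left $I$. They number
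at most $A(Pq^nJ)^{r_0}$, which is below $\varepsilon h^{r_0}/3$ for large $h$.
Points of one cell are at least $q^n/K>2H$ apart, so the remaining set $B$ is as
required.
\end{proof}

\begin{de}\label{supp}
Nonempty families $V\supset\V_{n_0}\supset\V_{n_0+1}\supset\cdots$
\emph{support} a gauge $\varphi$ if the following hold.
\begin{enumerate}
\item[(S1)] Each $\V_k$ is invariant under translations and under $n$-moves for
all $n\ge n_0$.
\item[(S2)] For $n\ge n_0$, $\Lambda\in\V_n$ and $\varepsilon>0$, there are
arbitrarily large $h$ such that every $\V_k$, $k\ge n$, contains a set $\Lambda'$
with $R_n(\Lambda')=R_n(\Lambda)$ and
$M_{\Lambda'}(h)\ge(1-\varepsilon)\varphi(h)$.
\end{enumerate}
\end{de}

Such families also support every gauge that is eventually at most $\varphi$.

\begin{thm}[Spectral extension]\label{ext}
If $(\V_n)$ supports $\varphi$, then continuum many $\Lambda\in V$ satisfy
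\[
 \min\Lambda=0,\qquad M_\Lambda(h)\le\varphi(h)\quad(h>0),\qquad
 D_\varphi^+(\Lambda)=1 .
\]
If each member of $\V_{n_0}$ lies in a coset of $\Z$, these spectra can be taken
in $\Z_{\ge0}$.
\end{thm}
\begin{proof}
Call a finite set $F$ \emph{extendable} if every $\V_k$ has a member containing
$F$. Call it \emph{good} if moreover $\min F=0$ and $M_F\le\varphi$. The set
$\{0\}$ is good. We use two observations.

(a) If $\Lambda\in\V_n$, $F\subset R_n(\Lambda)$, and the points of $F$ are
distinct modulo $G_n$, then $F$ is extendable. Indeed, (S2) gives
$\Lambda'\in\V_k$ with $R_n(\Lambda')=R_n(\Lambda)$, and some $n$-move of
$\Lambda'$ contains $F$.

(b) If $F,B$ are finite and $M_F,M_B\le\varphi$, then
$M_{F\cup(B+u)}\le\varphi$ for all large $u$. Indeed, an interval meeting both
parts is so long that $\varphi$ of its radius exceeds $\#F+\#B$.

We enlarge a good set $F$ in three ways. In each of them the new points can be
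placed beyond any given bound.

\step{Step 1: gaining energy.}
Given $t$ and $f$, take $n$ large enough for Lemma \ref{complete} and such that
the points of $F$ are distinct modulo $G_n$. Take $\Lambda\in\V_n$ containing
$F$. Adjoin the points $\lambda_C$ one at a time, each far to the right. By (a)
and (b) the new set is good, and $\Delta$ has been multiplied by at most
$1-\kappa_t$.

\step{Step 2: gaining density.}
Given $0<\varepsilon<1/2$ and $H\ge1$, we find a good $F'\supset F$ and
$h'\ge H$ with
\begin{equation}\label{gain}
 M_{F'}(h')\ge(1-2\varepsilon)\varphi(h')-1 .
\end{equation}
Take $n\ge n_0$ and $h_0$ from Lemma \ref{spread}, with $a_0\varepsilon$ in place
of $\varepsilon$, such that the points of $F$ are distinct modulo $G_n$. Take
$\Lambda\in\V_n$ containing $F$. Choose $h\ge\max\{h_0,H,Pq^n\}$ as in (S2), and
then $k\ge n$ with $q^k\ge2Kh$. We obtain $\Lambda_1\in\V_k$ with
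$R_n(\Lambda_1)=R_n(\Lambda)$ and $M_{\Lambda_1}(h)\ge(1-\varepsilon)\varphi(h)$.

We may also assume $M_{\Lambda_1}(h)\ge a_0h^{r_0}$. If this fails, apply the move
of Lemma \ref{cell}(iv). It has level at least $n$ and increases
$M_{\Lambda_1}(h)$.

Lemma \ref{spread} now gives $\Lambda_2\in\V_k$ containing $F$, and a set
$B\subset\Lambda_2$ with gaps at least $2H$, such that
\[
 M_B(h)=\#B\ge(1-\varepsilon)M_{\Lambda_1}(h)\ge(1-2\varepsilon)\varphi(h).
\]
The points of $F\cup B$ are distinct modulo $G_k$. Delete points of $B$ one at a
time until $M_B\le\varphi$. If no deletion is needed, put $h'=h$. Otherwise, just
before the last deletion, $M_B(h')>\varphi(h')\ge1$ for some $h'$. The gaps force
$h'>H$, and after that deletion $M_B(h')>\varphi(h')-1$. Put $F'=F\cup(B+u)$ with
$u\in Pq^k\Z$ large. By (a) and (b), $F'$ is good, and it satisfies \eqref{gain}.

\step{Step 3: branching.}
For large $n$, a member of $\V_n$ containing $F$ has an $n$-cell disjoint from
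$F$. By (a) and (b), $F\cup\{\lambda\}$ is good for arbitrarily large $\lambda$.
Fix two such values $\max F<\lambda_1<\lambda_2$. Adjoin one of them, and place
all later points beyond $\lambda_2$.

\step{Step 4: the limit.}
The set $\A$ is countable. List the pairs $(t,f)$, with $t\in\A$ and $f$ in a
countable subset of $\bigcup_k\HH_k$ dense in $L^2(\mu)$, so that each pair occurs
infinitely often. Start from $\{0\}$. At stage $j$, perform Step 1 for the $j$th
pair, Step 2 with $\varepsilon=1/(j+2)$ and $H=j$, and then Step 3. Let $\Lambda$
be the union of the resulting sets.

Every finite subset of $\Lambda$ lies in a member of $\V_{n_0}$. So $E(t\Lambda)$
is orthonormal for each $t\in\A$, and the assertion about $\Z_{\ge0}$ holds. Step 1
gives Parseval's identity on a dense set, so $\Lambda\in V$. We have
$M_\Lambda\le\varphi$, and \eqref{gain} gives $D^+_\varphi(\Lambda)=1$. Different
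sequences of choices in Step 3 give different sets.
\end{proof}

\section{Prescribed Beurling density}\label{s4}
Theorem \ref{ext} reduces the problem to finding families that support the
largest possible gauge. The difficulty is that an early dense patch might rule
out dense patches later. We avoid this by exchanging cells.

Let $C$ be an $n$-cell and $\lambda\in C$. The image of the integer set
$Kq^{-n}(C-\lambda)$ in $\Z/PK\Z$, up to translation, is the \emph{type}
$\sigma(C)$. It depends only on $R_n(C)$.

\begin{lem}\label{swap}
Let $C$ be an $n$-cell of $\Lambda\in V$, and let $C'$ be an $n'$-cell of the same
type in a member of $V$, where $n,n'\ge n_0$. Then $m^nw(C)=m^{n'}w(C')$.
Moreover, some translate $C''$ of $q^{n-n'}C'$ satisfies $R_n(C'')=R_n(C)$ and
$(\Lambda\setminus C)\cup C''\in V$.
\end{lem}
\begin{proof}
After translating the two spectra, $C=q^nB/K$ and $C'=q^{n'}B'/K$, where
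$B,B'\subset\Z$ have the same image modulo $PK$. Put $C''=q^nB'/K$. The number
$m^{n+c}w(C)$ is the rank of the matrix
\[
 \bigl(e^{2\pi ikr/(Kq^c)}\bigr),\qquad k\in B,\quad r\in D+qD+\dots+q^{n+c-1}D .
\]
By the choice of $n_0$, the matrix for $C'$ has the same rank.

Let $\rho_n$ be the law of $q^nX/(NK)$ modulo $1$. The frequency $tq^nk/K$ for
$\mu$ corresponds to the integer frequency $Ntk$ for $\rho_n$. We have
$q^nX=q^nX_n+X^{(n)}$, and the set of values of $q^nX_n$ modulo $NK$ is the same
for all $n\ge n_0$. So $\rho_n$ and $\rho_{n'}$ are combinations of the same
finitely many measures with positive coefficients, and their $L^2$ norms are
equivalent. Also,
\[
 \widehat{\rho_n}(k)=\widehat\mu\Bigl(\frac k{NK}\Bigr)
 \prod_{j=0}^{n-1}m_D\Bigl(\frac{q^jk}{NK}\Bigr)
\]
has the same integer zeros for all $n\ge n_0$. Hence $tC''$ is orthogonal, because
$tC'$ is.

By Lemma \ref{cell}(i) for $C'$, the frequencies $NtB'$ and $Nt(B'+PK\Z)$ have
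the same closed span in $L^2(\rho_{n'})$, and therefore in $L^2(\rho_n)$. Thus
$[tC'']=[tR_n(C'')]=[tR_n(C)]=[tC]$ for every $t\in\A$.
\end{proof}

\begin{thm}\label{opt}
Let $g$ be a gauge with $0<\theta_g<\infty$. There is $\zeta\in(0,\infty)$ such
that $D_g^+(\Lambda)\le\zeta$ for all $\Lambda\in V$, and some sequence $(\V_n)$
supports $\max\{1,\zeta g\}$.
\end{thm}
\begin{proof}
All cells in this proof have level at least $n_0$.

\step{Step 1: the Bellman operator.}
Let $\Sigma$ be the finite set of types of cells of members of $V$. For an
$n$-cell $C$ of type $\sigma$, put $\omega(\sigma)=m^nw(C)>0$. The $(n+1)$-cells in
$C$ are its \emph{children}, and there are at most $q$ of them. The list
$(\sigma_i)$ of their types is called a \emph{rule} for $\sigma$. There are
finitely many rules, and each satisfies
$\omega(\sigma)=m^{-1}\sum_i\omega(\sigma_i)$. Define $T$ on $\R^\Sigma$ by
\[
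 (Tv)(\sigma)=\max\Bigl\{m^{-1}\sum_iv(\sigma_i):(\sigma_i)\text{ is a rule for }\sigma\Bigr\}.
\]
The map $T$ is monotone, $T0=0$, and $T(v+x\omega)=Tv+x\omega$ for $x\in\R$. So it
is nonexpansive for the norm $\|v\|=\max_\sigma|v(\sigma)|/\omega(\sigma)$, and it
preserves $\mathcal K=\{v:0\le v\le A\theta_gm^c\omega\}$.

Call a sequence $v=(v_n)_{n\ge n_0}$ in $\mathcal K$ a \emph{solution} if
$v_n=Tv_{n+1}$ for all $n$. Take $\nu$ from Theorem \ref{nonexp}, applied in the
coordinates $v(\sigma)/\omega(\sigma)$. The maps $T^{\nu k}$ are equicontinuous, so
they converge uniformly on $\mathcal K$. Since $v_n=T^{\nu k}v_{n+\nu k}$ for all
$k$, it follows that $T^\nu v_n=v_n$. Thus every solution has period $\nu$, and the
solutions form a compact set for the norm $\sup_n\|v_n\|$.

For a solution $v$ and $\Lambda\in V$, put
\[
 \Phi^v_n(\Lambda)=m^{-n}\sum_{C\text{ an $n$-cell}}v_n(\sigma(C)).
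\]
Then $|\Phi_n^v-\Phi_n^{v'}|\le\|v_n-v_n'\|$. Define the \emph{loss} of an
$n$-cell $C$ with rule $(\sigma_i)$ as
$v_n(\sigma(C))-m^{-1}\sum_iv_{n+1}(\sigma_i)\ge0$. The difference
$\Phi_n^v(\Lambda)-\Phi_{n+1}^v(\Lambda)$ is $m^{-n}$ times the total loss of the
$n$-cells.

\step{Step 2: solutions from densities.}
Let $\mathcal C_n(\sigma)$ consist of all translates of sets $q^{n-n'}C'$, where
$C'$ is an $n'$-cell of type $\sigma$ in a member of $V$. Let $\U$ be an
ultrafilter on $(0,\infty)$ converging to $\infty$. For $C$ in
$\mathcal C_n(\sigma)$ or in $V$, put
\[
 d_\U(C)=\lim_{k\to\infty}\ \sum_{C'}\ \lim_{h\to\U}\frac{M_{C'}(h)}{g(h)},
\]
where $C'$ runs over the nonempty intersections of $C$ with cosets of $G_k$. The
sums increase with $k$. The quantity $d_\U$ is translation invariant and additive
over cells, so moves preserve it.

The bound for $M_C$ in Lemma \ref{cell}(iii) is invariant under this rescaling.
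So for $C\in\mathcal C_n(\sigma)$ and $k\ge n$, each term is at most
$A\theta_gm^{-k}$. By Lemma \ref{cell}(ii) there are at most
$\omega(\sigma)m^{k-n+c}$ terms. Hence
\[
 v_n^\U(\sigma)=m^n\sup\{d_\U(C):C\in\mathcal C_n(\sigma)\}
\]
defines an element $v_n^\U$ of $\mathcal K$.

Additivity gives $v_n^\U\le Tv_{n+1}^\U$. Conversely, let $(\sigma_i)$ be a rule
for $\sigma$, realized by an $n'$-cell, and let $C_i\in\mathcal C_{n+1}(\sigma_i)$.
By Lemma \ref{swap}, we can replace the children of that cell by translates of the
sets $q^{n'-n}C_i$ without changing its type. Rescaling by $q^{n-n'}$ gives
$C\in\mathcal C_n(\sigma)$ with $d_\U(C)=\sum_id_\U(C_i)$. So $v^\U$ is a solution.
Write $\Phi_n^\U$ for its functional. Lemma \ref{swap} also gives
\begin{equation}\label{value}
 \Phi_n^\U(\Lambda)=\sup\{d_\U(\Lambda'):\Lambda'\in V,\ R_n(\Lambda')=R_n(\Lambda)\}.
\end{equation}

Put $\zeta=\sup_{\U,\Lambda}d_\U(\Lambda)\le A\theta_gm^c$. Choosing $\U$ to realize
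the upper limit shows that $D_g^+(\Lambda)\le\zeta$ for all $\Lambda\in V$. By Lemma
\ref{cell}(iv), the constant sequence $\V_n=V$ supports $\max\{1,a_0\theta_gg\}$.
Theorem \ref{ext} therefore gives $\zeta\ge a_0\theta_g>0$.

\step{Step 3: the optimal families.}
Choose $\U_j$ and $\Lambda^j$ with $d_{\U_j}(\Lambda^j)\to\zeta$. Passing to a
subsequence, we may assume that $v^{\U_j}$ converges uniformly to a solution $v$.
We may also assume that all $\Lambda^j$ have the same number of $n_0$-cells of each
type. Write $\Phi_n=\Phi_n^v$. By \eqref{value}, $\Phi_n\le\zeta$ on $V$, and
$\Phi_{n_0}(\Lambda^1)=\zeta$. Put
\[
 \V_n=\{\Lambda\in V:\Phi_n(\Lambda)=\zeta\}.
\]
These families decrease. They satisfy (S1), because translations and moves
preserve the number of cells of each type at each level.

Call a cell \emph{wasteful} if its loss for $v$ is positive. As $v$ is periodic and
the rules are finite in number, every positive loss is at least some fixed
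$\gamma>0$.

An $i$-cell $C$ can be \emph{repaired down to level} $k>i$ as follows. Using Lemma
\ref{swap}, replace it by a cell whose rule attains the maximum in
$v_i=Tv_{i+1}$. Do the same for the children of the new cell, and continue through
level $k-1$. The result has no wasteful subcell of level in $[i,k)$. It has the same
$R_i$ as $C$, so the types of all cells of level at most $i$ are unchanged. After a
further move, it contains any one prescribed point of $C$. Repairing all
$n_0$-cells of $\Lambda^1$ shows that every $\V_k$ is nonempty.

\step{Step 4: verification of (S2).}
Let $\Lambda\in\V_n$ and $\eta>0$. Choose $\U=\U_j$ with
$\sup_i\|v_i^\U-v_i\|<\eta$. By \eqref{value}, there is $\Lambda_1\in V$ with
$R_n(\Lambda_1)=R_n(\Lambda)$ and $d_\U(\Lambda_1)>\zeta-\eta$. So for some $l\ge n$
and arbitrarily large $h$,
\[
 \sum_{C\text{ an $l$-cell of }\Lambda_1}M_C(h)>(\zeta-\eta)g(h).
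\]
An $l$-move brings the maximizing intervals of these cells to within $Pq^l$ of one
interval $I$ of radius $h$. At most $m^{l+c}A(Pq^l)^{r_0}$ of the counted points
fall outside $I$. For large $h$ we thus get $\Lambda_2\in V$ with
\[
 R_n(\Lambda_2)=R_n(\Lambda),\qquad d_\U(\Lambda_2)>\zeta-\eta,\qquad
 \#(\Lambda_2\cap I)\ge(\zeta-2\eta)g(h).
\]
Now $\Phi_n(\Lambda_2)=\zeta$, while \eqref{value} gives
$\Phi_k(\Lambda_2)\ge\zeta-2\eta$ for all $k\ge n$. Summing the losses, we find
\[
 \sum_{i\ge n}m^{-i}\,\#\{\text{wasteful $i$-cells of }\Lambda_2\}\le2\eta/\gamma .
\]

Given $k\ge n$, consider the wasteful cells of $\Lambda_2$ with level in $[n,k)$.
Repair those that are maximal under inclusion down to level $k$, keeping one point
in $I$ whenever the cell has one. The resulting $\Lambda'$ has
$R_n(\Lambda')=R_n(\Lambda)$ and no wasteful cell of level in $[n,k)$. So
$\Lambda'\in\V_k$. By Lemma \ref{cell}(iii), repairing an $i$-cell lowers the count
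in $I$ by at most $Am^{-i}h^{r_0}$. Since $h^{r_0}\le2\theta_gg(h)$ for large $h$,
\[
 M_{\Lambda'}(h)\ge\bigl(\zeta-2\eta-4\eta A\theta_g/\gamma\bigr)g(h).
\]
Here $h$ does not depend on $k$, and $\gamma$ does not depend on $\eta$. This
proves (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
Lemma \ref{cell}(iii) gives $D_g^+\le A\theta_g$ on $V$. By Lemma \ref{cell}(iv),
the constant sequence $\V_n=V$ supports every gauge $\varphi$ with
$a_0\theta_\varphi\ge1$. We apply Theorem \ref{ext} to the following gauges.

The gauge $\varphi=\min\{\sqrt g,\max\{1,h^{r_0/2}\}\}$ gives the value $0$. The
gauge $\varphi=\max\{1,\zeta g\}$ gives any finite value $0<\zeta\le a_0\theta_g$.
If $\theta_g=\infty$, choose a gauge $\psi$ growing so slowly that
$\theta_{g\psi}=\infty$. Then $\varphi=g\psi$ gives the value $+\infty$. This
settles the cases $\theta_g=0$ and $\theta_g=\infty$.

If $0<\theta_g<\infty$, let $\zeta_g$ be the number in Theorem \ref{opt}. No member
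of $V$ has larger density. The families of that theorem support
$\max\{1,\zeta g\}$ for every $0<\zeta\le\zeta_g$, so all these values occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta^*=\zeta_g$ for $g=\max\{1,h^{r_0}\}$. Then $0<\zeta^*<\infty$, and the
stated conditions are necessary.

Suppose they hold. If $0<\zeta<\infty$, apply Theorem \ref{gauge} to
$\max\{1,h^s\}$; a positive finite $s$-density forces dimension $s$. If $\zeta=0$,
take a gauge $g$ equal to $h^s/\log h$ for large $h$. If $\zeta=\infty$, so that
$s<r_0$, take $h^s\log h$ instead. In both cases $\theta_g=\infty$, so continuum
many members of $V$ with minimum zero have $D_g^+=1$. They have dimension $s$ and
upper $s$-density $\zeta$. The gauge $\max\{1,\log h\}$ gives dimension zero.
Finally, $\R$ has only $2^{\aleph_0}$ countable subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
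\step{Step 1: the lower bound.}
Let $\A=\mathcal T$ and $N=1$, so that $P=q^c$. Translate $L$ so that $0\in L$, and
put $\Gamma_i=L+qL+\dots+q^{i-1}L$. Then $t\Gamma_i$ is a spectrum of $\mu_i$ for
$t\in\mathcal T$ \cite{LW}. By Theorem A there is $\Lambda_0\in V$ with
$0\in\Lambda_0\subset\Z$.

Suppose $S\subset\Z$ and $tS$ is a spectrum of $\mu_k$ for all $t\in\mathcal T$.
Then $S+q^k\Lambda'\in V$ for every integer set $\Lambda'\in V$. Indeed, for
$x\in S$, the frequencies $t(x+q^k\Lambda')$ give an orthonormal basis of
$e_{tx}(X_k)\otimes\HH_k'$.

Let $\V_n$ consist of the members of $V$ that lie in a coset of $\Z$ and meet
exactly $m^k$ cosets of $q^k\Z$ for each $k\le n+c$. This family contains
$\Gamma_{n+c}+q^{n+c}\Lambda_0$. It satisfies (S1), since a move does not change
the number of residues modulo any power of $q$.

To check (S2), let $\Lambda\in\V_n$, translated into $\Z$. Put $k=n+c$, and let
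$S\subset[0,q^k)$ be the set of residues of $\Lambda$ modulo $q^k$. By Lemma
\ref{split}, $tS$ is a spectrum of $\mu_k$ for all $t\in\mathcal T$. Hence
\[
 \Lambda'=S+q^k(\Gamma_i+q^i\Lambda_0)\in\V_{n+i},\qquad R_n(\Lambda')=R_n(\Lambda).
\]
For $j\le i$, the subset $S+q^k\Gamma_j$ of $\Lambda'$ has $m^{k+j}$ points in an
open interval of radius
\[
 h_j=\frac{q^k}2\Bigl(1+\frac{q^j\operatorname{diam}L}{q-1}\Bigr),
\]
and $m^{k+j}/h_j^{r_0}\to\zeta_L$. So $(\V_n)$ supports
$\max\{1,\zeta_Lh^{r_0}\}$. Theorem \ref{ext} gives (i), using $h^{r_0}/\log h$
when $\zeta=0$.

\step{Step 2: the upper bound for consecutive digits.}
Here $Z=m^{-1}(\Z\setminus m\Z)$. So an orthogonal set is a translate of
$\frac qmS$, where $S\subset\Z$ has all its nonzero differences in
$\bigcup_{j\ge0}q^j(\Z\setminus m\Z)$. As $m\mid q$, such a set $S$ meets at most $m$
residue classes modulo $q$. Each class, translated and divided by $q$, is a set of
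the same kind. Put
\[
 \phi(x)=\Bigl(1+\frac{q-1}{m-1}\,x\Bigr)^{r_0}.
\]
This function is increasing and concave, with $\phi(0)=1$ and
$m\phi(y)=\phi(qy+m-1)$.

We show by induction on the integer $x\ge0$ that $\#S\le\phi(x)$ when
$S\subset[0,x]$. For $x<q$ we have $\#S\le\min\{x+1,m\}\le\phi(x)$, by concavity and
$\phi(m-1)=m$. Otherwise write $x=qy+r$ with $y\ge1$ and $0\le r<q$, and put
$u=\min\{r+1,m\}$. A class with residue at most $r$ has at most $\phi(y)$ points,
and any other class has at most $\phi(y-1)$. Hence
\begin{align*}
 \#S&\le u\phi(y)+(m-u)\phi(y-1)\le m\phi\Bigl(y-\frac{m-u}m\Bigr)\\
 &=\phi\Bigl(qy-\frac qm(m-u)+m-1\Bigr)\le\phi(qy+u-1)\le\phi(x).
\end{align*}
Thus $M_\Lambda(h)\le\phi(2mh/q)$ for every orthogonal set $\Lambda$, which gives
$D_{r_0}^+(\Lambda)\le\zeta_L$. The last assertion follows from (i) and the
inclusions $V(\mu,\mathcal T)\subset V(\mu,\A)\subset V(\mu,\{1\})$.
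\end{proof}

\begin{re}
Theorems \ref{main} and \ref{gauge} hold for any $\A$ with $V(\mu,\A)\ne\varnothing$
that satisfies \eqref{U}. We do not know whether \eqref{U} can fail when $\A$ is not
arithmetic and $q$ is not a prime power. We also have no closed formula for
$\zeta^*$ for general digit sets.
\end{re}

\end{document}
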